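\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=30mm]{geometry}

\newtheorem*{maintheorem}{Theorem}
\newtheorem*{maincorollary}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Bor}{\mathcal{B}}
\newcommand{\Gb}{\overline{\Gamma}}

\begin{document}

\title{\bf On the Magnus problem for free products of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liebeck and Shalev asked for which infinite collections $\X$ of finite simple groups a free product $A*B$ of finite groups is residually $\X$. We prove that this happens precisely when infinitely many members of $\X$ are generated by a copy of $A$ and a copy of $B$ avoiding one explicit configuration in types $B_m$, $C_m$, $F_4$ and $G_2$. If $A$ and $B$ are nontrivial and not both of order 2, we show that every infinite collection of groups of large enough rank satisfies this condition.
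\end{abstract}

\section{Introduction}

Once a group is known to have many finite simple quotients, one may ask whether these quotients detect all of its elements. A group $\Gamma$ is \emph{residually $\X$}, for a collection of groups $\X$, if each nontrivial element of $\Gamma$ survives under some epimorphism onto a member of $\X$. It is \emph{fully residually $\X$} if any finite set of nontrivial elements survives under a single such epimorphism. Magnus, and Gorchakov and Levchuk, asked whether a non-abelian free group is residually $\X$ for every infinite collection $\X$ of non-abelian finite simple groups. Weigel \cite{We} showed that it is, and Dixon, Pyber, Seress and Shalev \cite{DPSS} later gave a probabilistic proof.

The corresponding question for free products was raised by Liebeck and Shalev \cite{LS2}: given finite groups $A$ and $B$, for which infinite collections $\X$ of finite simple groups is $A*B$ residually $\X$? Collections of alternating groups had been dealt with by Tamburini and Wilson \cite{TW}. In \cite{LS1}, Liebeck and Shalev answered the question for the modular group $C_2*C_3$. They also proved that $A*B$ is residually $\X$ when $\X$ consists of classical groups of unbounded rank and $A$, $B$ are nontrivial and not both 2-groups, a result which they refined in \cite{LS2}. For two 2-groups, even the existence of epimorphisms onto all classical groups of large rank was established only later, by King \cite{Ki}.

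Here we treat all pairs $A,B$ and all collections $\X$. It is easy to see that if $A*B$ is residually $\X$, then infinitely many members of $\X$ are generated by a copy of $A$ and a copy of $B$. We show that there is exactly one further obstruction. It comes from what we call \emph{special} pairs of subgroups, defined in \S~2.2. These occur only in groups of type $B_m$, $C_m$, $F_4$ or $G_2$ whose characteristic divides $|A||B|$.

\begin{maintheorem}
Let $A$ and $B$ be nontrivial finite groups with $|A||B|>4$, and let $\X$ be an infinite collection of non-abelian finite simple groups.
\begin{enumerate}
\item[(i)] The group $A*B$ is residually $\X$ if and only if infinitely many members of $\X$ are generated by a non-special pair of subgroups isomorphic to $A$ and $B$. In that case it is fully residually $\X$.
\item[(ii)] There is an integer $r=r(A,B)$ such that every finite simple group of rank at least $r$ has such a generating pair. Hence $A*B$ is fully residually $\X$ whenever $\X$ contains infinitely many groups of rank at least $r$.
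\end{enumerate}
\end{maintheorem}

Part (ii) settles the question in large rank, including the case of two 2-groups. In small rank, part (i) reduces it to the existence of one generating pair in each of infinitely many groups. We do not attempt to list the generating pairs in that range. Special pairs cannot be ignored: $S_6*S_6$ maps onto $Sp_4(2^f)$, injectively on both factors, for every odd prime $f$, yet it is not residually in this collection (Example \ref{ex}).

For collections of unbounded rank the factors need not be finite.

\begin{maincorollary}
Let $A$ and $B$ be nontrivial groups, and let $\X$ be a collection of non-abelian finite simple groups of unbounded rank. Then $A*B$ is residually $\X$ if and only if $A$ and $B$ are residually finite and not both of order $2$. In that case it is fully residually $\X$.
\end{maincorollary}

In large rank the proof is constructive. We alter a permutation representation of $A*B$ in a few places and isolate the alterations by taking powers, a device familiar from \cite{LTW,TW}. In bounded rank we conjugate the two subgroups at random and sum over maximal subgroups, as in \cite{LS1}. Like King \cite{Ki}, we use the probability that a whole subgroup, rather than one element, falls into a maximal subgroup, and we estimate it by the Larsen--Pink inequality \cite{LP}. Related zero-one laws for generation are proved in \cite{GLLS}. The obstruction comes from the identities with constants studied by Tomanov \cite{To}, Gordeev \cite{Go}, and Nesterov and Stepanov \cite{NS}. Since we need these in every characteristic, we include proofs.

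The paper is arranged as follows. Section 2 fixes notation, defines special pairs and collects some preliminary results. Section 3 states Theorems \ref{large}--\ref{special} and derives the main theorem and the corollary from them. These three theorems are proved in Sections 4--6.

\section{Notation and preliminary results}

\subsection{Notation}

Except in the proof of the corollary, $A$ and $B$ are finite groups with $|A|\ge2$ and $|B|\ge3$, and $\Gamma=A*B$. Maps act on the left, and $x^g=g^{-1}xg$. Finite simple groups are non-abelian, and collections of them are taken up to isomorphism.

If $G$ is a finite simple group of Lie type in characteristic $p$, we write $G=(H^\sigma)'$, where $H$ is a simple adjoint algebraic group over $K=\overline{\mathbb F}_p$ and $\sigma$ is a Steinberg endomorphism. We use type $B_m$ only when $m\ge3$ and $p$ is odd, the other groups of this type being regarded as symplectic. Put $d=\dim H$. The rank of $G$ means the rank of $H$. The alternating group of degree $n$ has rank $n$, and sporadic groups have rank $0$.

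\subsection{Special pairs}

A pair of subgroups $A,B$ of a finite simple group $G$ is \emph{special} if $G$ is of Lie type and $A\cup B$ contains nontrivial elements $x$ and $y$ as in one row of Table \ref{tab}. In the first two rows, the description refers to the natural module over $K$.

\begin{table}[ht]
\centering
\caption{Special pairs}\label{tab}
\smallskip
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llll}
$H$ & $p$ & $x$ & $y$\\ \hline
$B_m$ & odd & the negative of a reflection & $(y-1)^2=0$\\
$C_m$ & any & image of $g\in Sp_{2m}$ with $(v,gv)=0$ for all $v$ & long root element\\
$F_4$ & odd & involution with centralizer of type $B_4$ & long root element\\
$F_4$ & $2$ & short root element & long root element\\
$G_2$ & $\ne3$ & element of order 3 with centralizer of type $A_2$ & long root element\\
$G_2$ & $3$ & short root element & long root element\\ \hline
\end{tabular}
\end{table}

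In every row $y$ is unipotent, so $p$ divides $|A||B|$ for a special pair.

\subsection{Algebraic groups and their finite subgroups}

Embed $H$ in $SL_d(K)$ by the adjoint representation. Let $\mathcal P_D$ be the space of functions on $H$ given by polynomials of degree at most $D$ in the matrix entries. Call a subgroup of $H$ \emph{$D$-general} if no nonzero member of $\mathcal P_D$ vanishes on it. This property passes to conjugates and overgroups.

The following result is due to Larsen and Pink \cite[\S~3 and Theorem 4.2]{LP}. For this formulation of (i), see also \cite[Theorem 4.1]{BGT}.

\begin{theorem}\label{LP}
Fix the root system of $H$.
\begin{enumerate}
\item[(i)] For each $c$ there are constants $C$ and $D$, independent of $p$, such that
\[ |M\cap Z|\le C|M|^{\dim Z/d} \]
for every finite $D$-general subgroup $M$ of $H$ and every closed subset $Z$ of $H$ defined by equations of degree at most $c$.
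\item[(ii)] For each $D$, the group $G=(H^\sigma)'$ is $D$-general whenever $|G|$ is sufficiently large.
\end{enumerate}
\end{theorem}

For a finite simple group $G$, let $\zeta_G(s)=\sum|G:M|^{-s}$, the sum running over all maximal subgroups $M$ of $G$.

\begin{theorem}[\cite{LMS}]\label{zeta}
If $s>1$ is fixed, then $\zeta_G(s)\to0$ as $|G|\to\infty$.
\end{theorem}

We also need two facts about the closure order on unipotent classes, which is determined in \cite{Sp}. If there is only one root length, all roots are called long.

\begin{lemma}\label{closure}
Let $u$ be a nontrivial unipotent element of a simple algebraic group $M$, and let $Z$ be the closure of its class.
\begin{enumerate}
\item[(i)] If $(M,p)$ is none of $(B_m,2)$, $(C_m,2)$, $(F_4,2)$, $(G_2,3)$, then $Z$ contains the long root elements.
\item[(ii)] If $M$ has type $F_4$ or $G_2$ and $u$ is not a root element, then $Z$ contains both the long and the short root elements.
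\end{enumerate}
\end{lemma}

\subsection{Alternating and classical groups}

We handle these groups together. A \emph{space} is a finite set, a finite vector space without a form, or a finite vector space with a non-degenerate symplectic, unitary or quadratic form. Quadratic spaces in characteristic 2 have even dimension, and the dimension of a set is its cardinality. The symbol $\perp$ denotes disjoint union, direct sum or orthogonal sum, as appropriate. For sets and for spaces without a form, any space of dimension 2 is called a hyperbolic plane. A sum of hyperbolic planes is \emph{hyperbolic}.

Let $I(V)$ be the automorphism group of the space $V$, and let $\Omega(V)=I(V)'$. If $\dim V\ge10$ then $\Omega(V)$ is quasisimple, and its centre consists of scalars (it is trivial for sets). Every finite simple group of large rank is of the form $\Omega(V)/Z(\Omega(V))$. We regard $I(X)$ as the subgroup of $I(X\perp Y)$ preserving $X$ and acting trivially on $Y$.

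\begin{lemma}\label{decomp}
Let $N$ be a positive multiple of $4$ and let $h\ge1$. Every space $V$ whose dimension is sufficiently large in terms of $N$ and $h$ is a sum of $N+1$ copies of a space $X$ and $N$ copies of a hyperbolic space $Y$, with $\dim X\ge10$ and $\dim Y\ge2h$.
\end{lemma}

\begin{proof}
Let $n=\dim V$. As $N+1$ is coprime to $2N$, there is an integer $x$ with $10\le x<10+2N$ and $(N+1)x\equiv n \pmod{2N}$. Then $x\equiv n\pmod2$, so $V$ is the sum of a space $X$ of dimension $x$ and a hyperbolic space. A sum of four copies of any space is hyperbolic. So we may take $Y$ to be hyperbolic of dimension $(n-(N+1)x)/N$.
\end{proof}

\begin{lemma}\label{glue}
If $V=X\perp Y\perp Z$ with $\dim Y\ge10$, then $\Omega(X\perp Y)$ and $\Omega(Y\perp Z)$ generate $\Omega(V)$.
\end{lemma}

\begin{proof}
For sets this follows by considering 3-cycles, and for spaces without a form by taking commutators of elementary matrices. Otherwise choose a hyperbolic pair $e,f$ in $Y$. The stabilizers of $\langle e\rangle$ and $\langle f\rangle$ are opposite parabolic subgroups, so their unipotent radicals $R_e$ and $R_f$ generate $\Omega(V)$. Sending $g\in R_e$ to the component of $gf$ in $\langle e,f\rangle^\perp$ gives a homomorphism onto $\langle e,f\rangle^\perp$, whose kernel lies in $\Omega(Y)$. The corresponding radicals for $X\perp Y$ and $Y\perp Z$ map onto two subspaces which span $\langle e,f\rangle^\perp$, so they generate $R_e$. The same holds for $R_f$.
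\end{proof}

\section{Main results and reduction of the proof}

The main theorem rests on three results. The first concerns groups of large rank, and is proved in Section 4.

\begin{theorem}\label{large}
Let $W$ be a finite subset of $\Gamma\setminus\{1\}$. If $G$ is a finite simple group whose rank is sufficiently large in terms of $A$, $B$ and $W$, then there is an epimorphism $\phi:\Gamma\to G$ which is injective on $A$ and on $B$, kills no element of $W$, and is such that the pair $\phi(A),\phi(B)$ is not special.
\end{theorem}

The other two concern groups of bounded rank, and are proved in Sections 6 and 5 respectively. When $A$ and $B$ are identified with subgroups of $H$ and $t\in H$, let $\phi_t:\Gamma\to H$ be the homomorphism with $\phi_t(a)=a$ for $a\in A$ and $\phi_t(b)=b^t$ for $b\in B$.

\begin{theorem}\label{bounded}
Fix an integer $r$ and a finite subset $W$ of $\Gamma\setminus\{1\}$. Let $G$ be a finite simple group of Lie type of rank at most $r$, and suppose that $A$ and $B$ are embedded in $G$ as a non-special generating pair. Then the proportion of $t\in G$ for which $\phi_t$ maps $\Gamma$ onto $G$ and kills no element of $W$ tends to $1$ as $|G|\to\infty$, uniformly in the embeddings.
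\end{theorem}

\begin{theorem}\label{special}
For each integer $r$ there is a finite subset $W_r$ of $\Gamma\setminus\{1\}$ with the following property. If $\phi$ is a homomorphism from $\Gamma$ to a finite simple group of rank at most $r$, and the pair $\phi(A),\phi(B)$ is special, then $\phi$ kills an element of $W_r$.
\end{theorem}

We deduce the main theorem. Suppose that infinitely many members of $\X$ have a non-special generating pair isomorphic to $A$ and $B$. If their ranks are unbounded, then $\Gamma$ is fully residually $\X$ by Theorem \ref{large}. If their ranks are bounded, then all but finitely many of them are of Lie type, and Theorem \ref{bounded} gives the same conclusion.

Conversely, suppose that the set $\X_0$ of members of $\X$ having such a pair is finite. By Theorem \ref{large}, the ranks in $\X$ are bounded, say by $r$. An epimorphism from $\Gamma$ onto a member of $\X\setminus\X_0$ kills a nontrivial element of $A\cup B\cup W_r$, and there are only finitely many homomorphisms from $\Gamma$ to members of $\X_0$. So there are nontrivial normal subgroups $N_1,\dots,N_s$ of $\Gamma$ such that the kernel of each epimorphism onto a member of $\X$ contains some $N_i$.

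Now centralizers of nontrivial elements of $\Gamma$ are finite or cyclic. Since $\Gamma$ is not virtually cyclic, it has no nontrivial finite or cyclic normal subgroup. Therefore two nontrivial normal subgroups cannot commute, and so they intersect nontrivially. Thus $\bigcap N_i\ne1$, and $\Gamma$ is not residually $\X$. This proves (i), and (ii) follows from Theorem \ref{large}.

In the corollary the conditions are clearly necessary. If they hold, then any finite set of nontrivial elements of $A*B$ survives in $A_0*B_0$ for suitable nontrivial finite quotients $A_0$ and $B_0$, not both of order 2. Theorem \ref{large} now applies to $A_0*B_0$.

\section{Groups of large rank}

In this section we prove Theorem \ref{large}. We may assume that $W$ contains all nontrivial elements of $A\cup B$. Fix nontrivial elements $a\in A$ and $b\in B$, and put $\gamma=ab$. We use the same names for their images in quotients of $\Gamma$.

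\subsection{A virtually abelian quotient}

\begin{lemma}\label{cryst}
There is a quotient $\Gb$ of $\Gamma$, with a nontrivial free abelian normal subgroup $L$ of finite index, such that:
\begin{enumerate}
\item[(i)] no element of $W$ maps into $L$;
\item[(ii)] $\gamma$ has finite order $k$ in $\Gb$, and $\Sigma=\langle\gamma\rangle\cup\langle\gamma\rangle a$ consists of $2k$ elements which are distinct modulo $L$;
\item[(iii)] $\Gb/L$ acts faithfully on $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $\Gamma$ is residually finite, it has a finite quotient $Q_0=\Gamma/N_0$ in which $\gamma,\dots,\gamma^6$, the commutator $[a,b]$ and all elements of $W$ are nontrivial. In $Q_0$ the order $k$ of $\gamma$ is at least 7, and $a\notin\langle\gamma\rangle$. Let $N_1$ be the normal closure of $\gamma^k$ in $\Gamma$, and let $N_2/N_1N_0'$ be the torsion subgroup of $N_0/N_1N_0'$. Then $\Gb=\Gamma/N_2$ and $L=N_0/N_2$ satisfy (i) and (ii).

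The group $N_0$ acts freely on the Bass--Serre tree of $\Gamma$. Attach 2-cells to the quotient graph along the conjugates of $\gamma^k$, one for each coset of $\langle\gamma\rangle$ in $Q_0$. This gives a complex with fundamental group $N_0/N_1$. Hence $L\otimes\mathbb Q$ is the middle homology of a complex of $Q_0$-modules
\[ \mathbb Q[Q_0/\langle\gamma\rangle]\longrightarrow\mathbb Q[Q_0]\longrightarrow\mathbb Q[Q_0/A]\oplus\mathbb Q[Q_0/B]. \]
Let $g\in Q_0$ have prime order $\ell$. On a permutation module of dimension $n$, the fixed space of $g$ has codimension at most $(1-1/\ell)n$, with equality for the regular module. So its codimension in $L\otimes\mathbb Q$ is at least
\[ \Big(1-\frac1\ell\Big)|Q_0|\Big(1-\frac1{|A|}-\frac1{|B|}-\frac1k\Big)>0. \]
This proves (iii), and shows that $L\ne1$.
\end{proof}

By (iii), each nontrivial element of $\Gb/L$ fixes a subgroup of $L$ of smaller rank. We can therefore choose distinct elements $\omega_0=1,\omega_1,\dots,\omega_4$ of $L$ such that the centralizer of $\omega_1$ in $\Gb$ is $L$. By (ii),
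\begin{equation}\label{disjoint}
\text{the sets }\Sigma\omega_i\text{ are pairwise disjoint, and }\ \Sigma\cap\omega_1^{-1}\Sigma\omega_1=\{1\}.
\end{equation}

A \emph{word} is a finite sequence of nontrivial elements of $A\cup B$. It acts on $\Gb$ by left multiplication, one letter at a time starting from the right. The points visited from a starting point $\omega$, including $\omega$ itself, form its \emph{trajectory} from $\omega$. Let $T_0,\dots,T_4$ be free generators of a free group, and put $T(\omega_i)=T_i$ and $T(\omega)=1$ for all other $\omega\in\Gb$. The \emph{weight} of a letter $x$ at $\omega$ is $1$ if $x\in A$, and $T(x\omega)^{-1}T(\omega)$ if $x\in B$. The weight of a word at $\omega$ is the product, from right to left, of the weights of its letters along the trajectory.

\begin{lemma}\label{words}
For each $i$, the word $(ab)^k$ has weight $T_i$ at $\omega_i$, and there is a word $w_i$ which carries $\omega_i$ to $1$ and has weight $1$ at $\omega_i$.
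\end{lemma}

\begin{proof}
Along the trajectory of $(ab)^k$ from $\omega_i$, the letter $b$ carries $\gamma^j\omega_i$ to $a^{-1}\gamma^{j+1}\omega_i$ for $0\le j<k$. By Lemma \ref{cryst}(ii), the first of these points lies in $L$ only when $j=0$, and the second never does. This gives the first assertion.

For the second, begin with any word carrying $\omega_i$ to $1$. Just before a letter of $B$ leaves some $\omega_j$, insert $(ab)^{-k}$, and just after a letter of $B$ arrives at some $\omega_j$, insert $(ab)^k$. Doing this for each letter of the original word cancels all its weights without changing the endpoint.
\end{proof}

Represent the elements of $W$ by words. Let $F\subset\Gb$ be the union of the trajectories of these words, of $(ab)^k$ and of $w_0,\dots,w_4$, from all points of $\bigcup_i\Sigma\omega_i$. Choose a multiple $m>|F|$ of $4|A||B|$ such that $F$ maps injectively into the finite group
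\[ Q=\Gb/L^m. \]
We identify $F$ with its image. Then (\ref{disjoint}) and Lemma \ref{words} remain true in $Q$. Choose a point $\eta\in L/L^m$ outside $F$. By Lemma \ref{cryst}(ii), $\Sigma\eta$ is disjoint from each $\Sigma\omega_i$. Put $N=|Q|$, which is a multiple of $m$, and fix distinct primes $\ell_0,\ell_1>2k+1$. All these choices depend only on $A$, $B$ and $W$.

\subsection{The representation}

Let $G=\Omega(V)/Z(\Omega(V))$, with $\dim V$ sufficiently large. By Lemma \ref{decomp} we can write
\[ V=X_\infty\perp\Big(\mathop{\perp}_{\omega\in Q}U_\omega\Big),\qquad U_\omega=X_\omega\perp Y_\omega, \]
where $X_\infty$ and the $X_\omega$ are identified with a space $X$ of dimension at least 10, and the $Y_\omega$ with a hyperbolic space $Y$ of dimension at least $2(\ell_0+\ell_1)$. Put $U=X\perp Y$. For $x\in I(U)$, let $x[\omega]\in I(V)$ act as $x$ on $U_\omega$ and trivially on the other summands.

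The alternating group permuting the hyperbolic planes in a decomposition of $Y$ lies in $\Omega(U)$. In it choose an $\ell_0$-cycle $t_0$ and an $\ell_1$-cycle $t_1$ whose supports share exactly one plane. Then $[t_0,t_1]$ is a 3-cycle, and so is not central in $\Omega(U)$. Every finite simple group other than $PSU_3(3)$ is generated by three involutions \cite{MSW}, so we can also choose 2-elements $t_2,t_3,t_4$ which generate $\Omega(U)$.

Let $\pi:Q\to I(V)$ permute the $U_\omega$ by left multiplication on the indices, acting trivially on $X_\infty$. Let $\tau\in I(V)$ interchange $X_\eta$ and $X_\infty$, acting trivially on the other copies of $X$ and $Y$. Put $s=\tau\prod_{i=0}^4t_i[\omega_i]$, and define $\rho:\Gamma\to I(V)$ by
\[ \rho(x)=\pi(x)\quad(x\in A),\qquad \rho(x)=s^{-1}\pi(x)s\quad(x\in B). \]
Each element of $A\cup B$ has an even number of cycles on $Q$, all of the same length, so it acts as an even permutation. Hence $\rho(\Gamma)\le\Omega(V)$.

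Suppose that the trajectory of a word $w$ from $\omega\in Q$ avoids $\eta$, and let $c$ be its weight at $\omega$, evaluated at $T_i=t_i$. Checking one letter at a time, we see that $\rho(w)$ maps $U_\omega$ to $U_{w\omega}$ by $c$, and maps the sum of the summands other than $U_\omega$ onto the sum of those other than $U_{w\omega}$. Therefore
\begin{equation}\label{transport}
\rho(w)\,x[\omega]\,\rho(w)^{-1}=(cxc^{-1})[w\omega]\qquad\text{for all }x\in I(U).
\end{equation}

\begin{lemma}\label{block}
The group $\rho(\Gamma)$ contains $\Omega(U_{\omega_i})$ for $0\le i\le4$.
\end{lemma}

\begin{proof}
We have $\rho(\gamma)=s'\pi(\gamma)s$, where $s'=\pi(a)s^{-1}\pi(a)^{-1}$ acts as $t_i^{-1}$ on $U_{a\omega_i}$ and interchanges $X_{a\eta}$ and $X_\infty$. So $g=\rho(\gamma)^k$ acts as follows.
\begin{itemize}
\item For $\omega\in\Sigma\omega_i$ it preserves $U_\omega$ and acts there as $t_i^{\pm1}$. On $U_{\omega_i}$ it acts as $t_i$.
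\item On the sum of $X_\infty$ and the $U_\omega$ with $\omega\in\Sigma\eta$, it permutes the $2k+1$ copies of $X$ and the $2k$ copies of $Y$, respecting their identifications. Its order there divides $(2k+1)!$.
\item It is trivial on every other $U_\omega$.
\end{itemize}
For $i=0,1$ let $z_i$ be the $\ell_i$-part of $g$. Then $z_i$ is a product of elements $x_\omega[\omega]$ over $\omega\in\Sigma\omega_i$, with $x_{\omega_i}=t_i$.

By (\ref{transport}), the element $z=\rho(w_1)z_1\rho(w_1)^{-1}$ is a similar product over $\omega_1^{-1}\Sigma\omega_1$, whose factor at the point $1$ is $t_1[1]$. Now (\ref{disjoint}) shows that $[z_0,z]$ acts as $[t_0,t_1]$ on $U_1$ and trivially on all other summands. So the subgroup
\[ R=\{x\in\Omega(U):x[1]\in\rho(\Gamma)\} \]
is not central. By (\ref{transport}) and Lemma \ref{words}, conjugation by $\rho(w_i)g\rho(w_i)^{-1}$ sends $x[1]$ to $(t_ixt_i^{-1})[1]$. Thus $R$ is normalized by every $t_i$, and hence $R=\Omega(U)$. Conjugating by the elements $\rho(w_i)$ completes the proof.
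\end{proof}

\subsection{Proof of Theorem \ref{large}}

By Lemma \ref{block}, $\rho(\Gamma)$ contains $\prod t_i[\omega_i]$, and so it contains $J=\langle\pi(A),\tau\pi(B)\tau\rangle$. The group $J$ permutes the $N$ copies of $Y$ transitively. We claim that it is also transitive on the $N+1$ copies of $X$.

Consider the connected bipartite graph with edge set $Q$, in which the edge $\omega$ joins the vertices $A\omega$ and $B\omega$. The word $(ab)^k$, started at $\eta$, traces a closed walk along the edges $\gamma^j\eta$ and $a^{-1}\gamma^{j+1}\eta$, for $0\le j<k$. This walk uses the edge $\eta$ exactly once, so the graph remains connected when that edge is deleted. Hence the $X_\omega$ with $\omega\in Q\setminus\{\eta\}$ lie in one $J$-orbit. Also $\pi(a)$ maps $X_\eta$ to $X_{a\eta}$, and $\tau\pi(b)\tau$ maps $X_\infty$ to $X_{b\eta}$. The claim follows.

As $N$ and $N+1$ are coprime, $J$ is transitive on pairs consisting of a copy of $X$ and a copy of $Y$. Therefore $\rho(\Gamma)$ contains $\Omega(X_\xi\perp Y_\omega)$ for all $\xi\in Q\cup\{\infty\}$ and $\omega\in Q$. Repeated use of Lemma \ref{glue} gives $\rho(\Gamma)=\Omega(V)$, so $\rho$ induces an epimorphism $\phi:\Gamma\to G$.

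If $w\in W$, then $\rho(w)$ maps $U_1$ to $U_w\ne U_1$, and so $\phi(w)\ne1$. In particular $\phi$ is injective on $A$ and on $B$. When $V$ is a vector space, the same observation shows that for $1\ne w\in A\cup B$ every eigenspace of $\rho(w)$ over $K$ has codimension at least $\dim U$. A special pair in type $B_m$ or $C_m$ contains an element with an eigenspace of codimension 1. So the pair $\phi(A),\phi(B)$ is not special. \qed

\section{Groups of bounded rank: identities}

In this section we determine when generic conjugates of $A$ and $B$ in $H$ satisfy a relation, and prove Theorem \ref{special}.

Fix a maximal torus $T$ of $H$ and a Borel subgroup $\Bor$ containing it. For a root $\delta$, let $U_\delta$ be its root subgroup and put $L_\delta=\langle T,U_\delta,U_{-\delta}\rangle$. Let $\alpha$ be the highest root and $\beta$ the highest short root, with $\beta=\alpha$ if there is only one root length.

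For $\lambda\in\{\alpha,\beta\}$, let $V(\lambda)$ be the irreducible module of highest weight $\lambda$, with nonzero vectors $v^{\pm}$ of weights $\pm\lambda$. Let $f_\lambda(g)$ be the coefficient of $v^-$ in the weight decomposition of $gv^+$. For $w$ in the Weyl group and $g\in\Bor w\Bor$,
\begin{equation}\label{bruhat}
f_\lambda(g)\ne0\quad\Longleftrightarrow\quad w\lambda=-\lambda.
\end{equation}
We call $x\in H$ \emph{$\lambda$-null} if $f_\lambda$ vanishes on the class of $x$. In that case every element of the closure of this class is $\lambda$-null. In particular this applies to the semisimple part of $x$.

\subsection{Null elements}

\begin{lemma}\label{rankone}
\begin{enumerate}
\item[(i)] If the root $\delta$ has the same length as $\lambda$, then no non-central element of $L_\delta$ is $\lambda$-null.
\item[(ii)] Let $M$ be a connected reductive subgroup of $H$ containing $T$, all of whose roots have the same length as $\lambda$. Then no non-central element of $M$ is $\lambda$-null.
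\end{enumerate}
\end{lemma}

\begin{proof}
The intersection of all Borel subgroups of a connected reductive group is its centre. In (i) we may assume that $\delta=\lambda$. A non-central element of $L_\lambda$ then has a conjugate in $L_\lambda\setminus\Bor$. This set lies in $\Bor s_\lambda\Bor$, where $s_\lambda$ is the reflection in $\lambda$, so (\ref{bruhat}) applies.

In (ii), a non-central element $x$ lies in some but not all Borel subgroups of $M$. Hence there is a parabolic subgroup $P$ of $M$ of semisimple rank one such that $x$ lies in one Borel subgroup of $P$ but not in another. After conjugation, $P$ has a Levi factor $L_\delta$. The projection of $x$ to $L_\delta$ is non-central and lies in the closure of the class of $x$, so (i) applies.
\end{proof}

\begin{lemma}\label{classify}
If $x\ne1$ is $\alpha$-null and $y\ne1$ is $\beta$-null, then $H$, $x$ and $y$ are as in Table \ref{tab}.
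\end{lemma}

\begin{proof}
By Lemma \ref{rankone}(ii), $H$ has two root lengths. Conjugate the semisimple part of $y$ into $T$. By Lemma \ref{rankone}(i) it lies in the kernel of every short root. The short roots span the character group of $T$, so $y$ is unipotent. Also, the closure of the class of $y$ contains no short root element. In types $F_4$ and $G_2$, Lemma \ref{closure}(ii) now shows that $y$ is a long root element.

In type $B_m$, the module $V(\beta)$ is the natural one, and $(v,yv)=0$ for all singular vectors $v$. So the quadratic form $(v,yv)$ is a multiple of $(v,v)$, which means that $y+y^{-1}$ is scalar. As $y$ is unipotent, $(y-1)^2=0$.

In type $C_m$, lift $y$ to a unipotent element $1+n$ of $Sp_{2m}$. It preserves a maximal totally isotropic subspace. It must act trivially on any such subspace that it preserves, since otherwise its projection to the Levi factor $GL_m$ of the stabilizer contradicts Lemma \ref{rankone}(ii). In particular $n^2=0$. The quadratic form $(v,nv)$ is defined modulo $\ker n$, so if $n$ has rank at least 2 there is a vector $v$ with $nv\ne0$ and $(v,nv)=0$. Then $\langle v,nv\rangle$ is invariant and totally isotropic, and extends to an invariant maximal totally isotropic subspace on which $y$ is nontrivial. This is a contradiction, so $y$ is a transvection.

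Next consider $x$. In type $C_m$, by (\ref{bruhat}), the condition in the table just says that $x$ is $\alpha$-null. In the other types write $x=x_sx_u$, with semisimple part $x_s\in T$. By Lemma \ref{rankone}(i), $x_s$ lies in the kernel of every long root.

If $(H,p)$ is $(F_4,2)$ or $(G_2,3)$, the long roots span a sublattice of $p$-power index in the root lattice, so $x_s=1$. By Lemmas \ref{closure}(ii) and \ref{rankone}(i), $x$ is a short root element.

In the remaining cases, either $x_s=1$ or $x_s$ is an element of the kind listed in the table. Accordingly $M=C_H(x_s)^\circ$ is $H$ or has type $D_m$, $B_4$ or $A_2$, and it contains $x_u$. If $x_u\ne1$, then Lemma \ref{closure}(i) applied to $M$ shows that the closure of the class of $x$ contains $x_su$, with $1\ne u\in U_\delta$ and $\delta$ a long root. This contradicts Lemma \ref{rankone}(i). Hence $x=x_s$.
\end{proof}

\subsection{Non-special pairs}

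The leading term argument in the next proof goes back to \cite{To}.

\begin{proposition}\label{free}
Suppose that $A$ and $B$ are embedded in $G\le H$ as a non-special pair. Then there is a character $\chi$ of a rational $H$-module such that $t\mapsto\chi(\phi_t(w))$ is non-constant on $H$ for every $w\in\Gamma$ not conjugate into $A$ or $B$. In particular, $\{t\in H:\phi_t(w)=1\}$ is a proper closed subset of $H$ for every $w\ne1$.
\end{proposition}

\begin{proof}
By Lemma \ref{classify} there is $\lambda\in\{\alpha,\beta\}$ such that no nontrivial element of $A\cup B$ is $\lambda$-null. Let $\chi$ be the character of $V(\lambda)$. The assertion is unchanged if $A$ and $B$ are replaced by conjugates in $H$. As $H$ is irreducible, we may therefore assume that $f_\lambda$ is nonzero on all nontrivial elements of $A\cup B$. We may also assume that $w=a_1b_1\cdots a_jb_j$, with $j\ge1$ and nontrivial $a_i\in A$, $b_i\in B$.

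Let $\mu$ be a regular dominant cocharacter of $T$, put $e=\langle\lambda,\mu\rangle>0$, and let $n_0$ represent the longest element of the Weyl group. Let $E$ be the endomorphism of $V(\lambda)$ sending $v^-$ to $v^+$ and killing the other weight spaces. For $t=\mu(z)n_0$, the operator $b_i^t$ is a Laurent polynomial in $z$ with leading term $cf_\lambda(b_i)z^{2e}E$, where $c\ne0$ is a constant. Since $Ea_iE=f_\lambda(a_i)E$ and $\operatorname{tr}(a_iE)=f_\lambda(a_i)$, the leading term of $\chi(\phi_t(w))$ is
\[ c^jz^{2ej}\prod_{i=1}^jf_\lambda(a_i)f_\lambda(b_i). \]
This is nonzero and of positive degree. The last assertion follows, as nontrivial conjugates of elements of $A$ or $B$ are never killed.
\end{proof}

\subsection{Proof of Theorem \ref{special}}

\begin{proposition}\label{identity}
Let $x$ and $y$ be as in Table \ref{tab}, and let $h\in H$. If $H$ has type $B_m$ then $x^hx^{hy}$ is unipotent. In the other types $y^hy^{hx}$ is unipotent.
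\end{proposition}

\begin{proof}
In type $B_m$, the element $x^hx^{hy}$ is the product of the reflections in $v$ and $y^{-1}v$, for some non-singular vector $v$. Since $y+y^{-1}=2$, we have $(v,y^{-1}v)=(v,v)$. So $n=y^{-1}v-v$ is singular and orthogonal to $v$. The product therefore fixes $n$ and acts trivially on $n^\perp/\langle n\rangle$, and hence it is unipotent.

In the other types we first show that $x$ is $\alpha$-null. For $C_m$ this was noted above. In types $F_4$ and $G_2$, the class of $x$ has dimension 16 and 6 respectively, and $x$ is not $\beta$-null by Lemma \ref{rankone}(i). Suppose that it is not $\alpha$-null either. As its class is irreducible, some conjugate $g$ has $f_\alpha(g)f_\beta(g)\ne0$.

Let $P$ be the standard parabolic subgroup whose Levi roots are those orthogonal to both $\alpha$ and $\beta$. By (\ref{bruhat}), $gPg^{-1}$ is opposite to $P$, so no nontrivial element of the unipotent radical $R_u(P)$ commutes with $g$. The orbit of $g$ under conjugation by $R_u(P)$ thus has dimension 20 in type $F_4$ and 6 in type $G_2$. It is closed, being an orbit of a unipotent group on an affine variety. It is not the whole class, since it misses $\Bor$. So the class has dimension greater than 20 or 6 respectively, a contradiction.

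Conjugating both elements, we may now assume that $y^h\in U_\alpha$. By (\ref{bruhat}), $x\in\Bor w\Bor$ with $w\alpha\ne-\alpha$. As $\Bor$ normalizes $U_\alpha$, the group $\langle U_\alpha,U_\alpha^x\rangle$ is conjugate to $\langle U_\alpha,U_{w\alpha}\rangle$. This group is unipotent, because $\alpha$ and $w\alpha$ lie in a common positive system.
\end{proof}

\begin{proof}[Proof of Theorem \ref{special}]
Let $d_0$ bound the dimensions of the simple algebraic groups of rank at most $r$, and put $e=(|A||B|)^{d_0}$. If the pair $\phi(A),\phi(B)$ is special then $p$ divides $|A||B|$, so every unipotent element of $H$ has order dividing $e$.

For each ordered pair $u,v$ of nontrivial elements of $A\cup B$, choose a conjugate $u'$ of $u$ in $\Gamma$ whose fixed vertex in the Bass--Serre tree is not fixed by $v$. Then $u'$ and $(u')^v$ have no common fixed vertex, so $u'(u')^v$ has infinite order. Let $W_r$ consist of the elements $(u'(u')^v)^e$. By Proposition \ref{identity}, $\phi$ kills one of them.
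\end{proof}

\begin{example}\label{ex}
Let $A=B=S_6\cong Sp_4(2)$, and let $\X$ consist of the groups $Sp_4(2^f)$ with $f$ an odd prime. The subgroup $Sp_4(2)$ is maximal in each of them \cite{BHR}, so each is generated by two copies of $S_6$.

On the other hand, the nontrivial irreducible representations of $S_6$ in characteristic 2 have dimension at least 4 and are realized over $\mathbb F_2$. So every subgroup of $Sp_4(K)$ isomorphic to $S_6$ is irreducible and conjugate to $Sp_4(2)$. It therefore contains a transvection, and also a short root element $x$, which satisfies $(v,xv)=0$ for all $v$. Thus every pair of copies of $S_6$ is special, and $S_6*S_6$ is not residually $\X$.
\end{example}

\section{Groups of bounded rank: generation}

In this section we prove Theorem \ref{bounded}. Throughout, $G$ has rank at most $r$ and is generated by the non-special pair $A,B$. A quantity is \emph{bounded} if it is bounded in terms of $r$, $|A|$, $|B|$ and $W$, and $C$ denotes a bounded constant which may change from line to line. We assume that $|G|$ is large, so that Theorem \ref{LP}(i) applies to $G$ itself whenever $c$ is bounded. Put
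\[ d_A=d-\dim C_H(A),\qquad d_B=d-\dim C_H(B). \]

\subsection{General maximal subgroups}

\begin{lemma}\label{dimension}
We have $d_A+d_B\ge d+1$.
\end{lemma}

\begin{proof}
List the elements of $A$ and of $B$ as tuples. The product $O$ of their two $H$-conjugacy orbits is an irreducible variety of dimension $d_A+d_B$, on which $H$ acts by simultaneous conjugation. The centralizer of a nontrivial element of $H$ is a proper subgroup defined by linear equations, and $G$ is 1-general, so $C_H(G)=1$. Hence the orbit of the given generating pair has dimension $d$. Applying Proposition \ref{free} to a word of length 2 gives a non-constant invariant regular function on $O$. So this orbit is not dense, and $\dim O>d$.
\end{proof}

For $M\le G$, let $p_A(M)$ be the proportion of $t\in G$ with $A^t\le M$, and define $p_B(M)$ in the same way.

\begin{lemma}\label{fpr}
There is a bounded $D$ such that every $D$-general subgroup $M$ of $G$ satisfies
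\[ p_A(M)\le C|G:M|^{-d_A/d}\qquad\text{and}\qquad p_B(M)\le C|G:M|^{-d_B/d}. \]
\end{lemma}

\begin{proof}
Write $A=\{a_1,\dots,a_n\}$, and put $Z_0=H$ and $Z_j=C_H(a_1,\dots,a_j)$. We count the $H$-conjugates of $(a_1,\dots,a_n)$ lying in $M^n$. Once the first $j-1$ entries of such a tuple are given, the $j$th lies in a fixed conjugate of the orbit $a_j^{Z_{j-1}}$. This orbit has dimension $\dim Z_{j-1}-\dim Z_j$. Its closure is defined by equations of bounded degree, since the orbit is the image of a variety of bounded degree under a map of bounded degree (see \cite[\S~3]{BGT}).

Applying Theorem \ref{LP}(i) for each $j$, we find that there are at most $C|M|^{d_A/d}$ such tuples. Each arises from at most $|C_G(A)|$ elements $t\in G$, and $|C_G(A)|\le C|G|^{1-d_A/d}$ by the same theorem. This gives the bound for $A$, and the proof for $B$ is identical.
\end{proof}

\subsection{Subgroups which are not general}

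Fix $D$ as in Lemma \ref{fpr}.

\begin{lemma}\label{open}
There is a nonzero polynomial function $\Delta$ on $H$, of bounded degree, such that $\phi_t(\Gamma)$ is $D$-general whenever $\Delta(t)\ne0$.
\end{lemma}

\begin{proof}
Let $f_1,\dots,f_h$ be a basis of $\mathcal P_D$, and let $I_j\subseteq\mathcal P_D$ consist of the functions vanishing on all products of at most $j$ elements of $A\cup B$. The subspaces $I_j$ decrease. If $I_j=I_{j+1}$, then $I_j$ is invariant under left translation by $A\cup B$, so its members vanish on $G$. As $G$ is $D$-general, this forces $I_j=0$. Hence $I_h=0$, and there are elements $u_1,\dots,u_h\in\Gamma$ of length at most $h$ for which
\[ \Delta(t)=\det\big(f_i(\phi_t(u_j))\big)_{i,j} \]
is nonzero at $t=1$. Since $H\le SL_d(K)$, this is a polynomial of bounded degree in the entries of $t$. If $\Delta(t)\ne0$, then no nonzero member of $\mathcal P_D$ vanishes on $\phi_t(\Gamma)$.
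\end{proof}

\subsection{Proof of Theorem \ref{bounded}}

Choose $t_1,t_2\in G$ uniformly and independently, so that $t=t_2t_1^{-1}$ is uniform and $\phi_t(\Gamma)$ is conjugate to $\langle A^{t_1},B^{t_2}\rangle$.

By Proposition \ref{free} and Lemma \ref{open}, the set of $t\in H$ for which $\Delta(t)=0$, or $\phi_t(w)=1$ for some $w\in W$, is a proper closed subset defined by equations of bounded degree. By Theorem \ref{LP}, our random element lies in this set with probability at most $C|G|^{-1/d}$.

If $t$ lies outside this set and $\phi_t$ is not surjective, then $A^{t_1}$ and $B^{t_2}$ lie in a common $D$-general maximal subgroup $M$ of $G$. By Lemmas \ref{dimension} and \ref{fpr}, summing over these subgroups, this has probability at most
\[ \sum_Mp_A(M)p_B(M)\le C\sum_M|G:M|^{-(d_A+d_B)/d}\le C\,\zeta_G\Big(1+\frac1d\Big). \]
As $d$ is bounded, Theorem \ref{zeta} shows that both probabilities tend to $0$ as $|G|\to\infty$. This proves Theorem \ref{bounded}, and with it the main theorem. \qed

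\begin{thebibliography}{99}

\bibitem{BHR} J.~N. Bray, D.~F. Holt and C.~M. Roney-Dougal, \emph{The maximal subgroups of the low-dimensional finite classical groups}, London Math. Soc. Lecture Note Ser. 407, Cambridge University Press, 2013.

\bibitem{BGT} E. Breuillard, B. Green and T. Tao, Approximate subgroups of linear groups, \emph{Geom. Funct. Anal.} 21 (2011), 774--819.

\bibitem{DPSS} J.~D. Dixon, L. Pyber, \'A. Seress and A. Shalev, Residual properties of free groups and probabilistic methods, \emph{J. Reine Angew. Math.} 556 (2003), 159--172.

\bibitem{Go} N.~L. Gordeev, Freedom in conjugacy classes of simple algebraic groups and identities with constants, \emph{St. Petersburg Math. J.} 9 (1998), 709--723.

\bibitem{GLLS} R.~M. Guralnick, M.~W. Liebeck, F. L\"ubeck and A. Shalev, Zero-one generation laws for finite simple groups, \emph{Proc. Amer. Math. Soc.} 147 (2019), 2331--2347.

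\bibitem{Ki} C.~S.~H. King, On the finite simple images of free products of finite groups, arXiv:1804.01510.

\bibitem{LP} M.~J. Larsen and R. Pink, Finite subgroups of algebraic groups, \emph{J. Amer. Math. Soc.} 24 (2011), 1105--1158.

\bibitem{LMS} M.~W. Liebeck, B.~M.~S. Martin and A. Shalev, On conjugacy classes of maximal subgroups of finite simple groups, and a related zeta function, \emph{Duke Math. J.} 128 (2005), 541--557.

\bibitem{LS1} M.~W. Liebeck and A. Shalev, Residual properties of the modular group and other free products, \emph{J. Algebra} 268 (2003), 264--285.

\bibitem{LS2} M.~W. Liebeck and A. Shalev, Residual properties of free products of finite groups, \emph{J. Algebra} 268 (2003), 286--289.

\bibitem{LTW} A. Lucchini, M.~C. Tamburini and J.~S. Wilson, Hurwitz groups of large rank, \emph{J. London Math. Soc.} 61 (2000), 81--92.

\bibitem{MSW} G. Malle, J. Saxl and T. Weigel, Generation of classical groups, \emph{Geom. Dedicata} 49 (1994), 85--116.

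\bibitem{NS} V.~V. Nesterov and A.~V. Stepanov, The identity with constants in a Chevalley group of type $F_4$, \emph{St. Petersburg Math. J.} 21 (2010).

\bibitem{Sp} N. Spaltenstein, \emph{Classes unipotentes et sous-groupes de Borel}, Lecture Notes in Math. 946, Springer, 1982.

\bibitem{TW} C. Tamburini and J.~S. Wilson, A residual property of certain free products, \emph{Math. Z.} 186 (1984), 525--530.

\bibitem{To} G.~M. Tomanov, Generalized group identities in linear groups, \emph{Math. USSR-Sb.} 51 (1985), 33--46.

\bibitem{We} T.~S. Weigel, Residual properties of free groups, I, \emph{J. Algebra} 160 (1993); II, \emph{Comm. Algebra} 20 (1992); III, \emph{Israel J. Math.} 77 (1992).

\end{thebibliography}

\end{document}
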